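# The quaternionic Calabi problem on HKT manifolds of dimension twelve

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Alesker–Verbitsky conjecture predicts that the quaternionic Monge–Ampère equation is solvable on every compact HKT manifold with trivial canonical bundle. We prove it in real dimension 12, when the fundamental group is finite and the restricted Obata holonomy is reducible over the quaternions. We show that the irreducible composition factors of the holonomy then preserve metrics, and deduce the second order estimate from this. The case of irreducible holonomy is not settled.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Composition factors of the Obata connection. 4. The Monge–Ampère equation.

## 1. Introduction

### 1.1 The quaternionic Calabi problem

Let $(M,I,J,K)$ be a compact connected hypercomplex manifold of real dimension $4n$. It carries a unique torsion-free connection $\nabla$ preserving $I,J,K$, called **the Obata connection**. A hyperhermitian metric is **HKT** if its $(2,0)$-form $\Omega$ satisfies $\partial\Omega=0$.

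Suppose that $M$ is HKT and that $(M,I)$ has trivial canonical bundle. Then this bundle has an Obata-parallel section $\Theta$, by [V2]. We call such $M$ **an HKT $SL(n,\mathbb H)$-manifold**.

**Conjecture 1.1** ([AV]): On such a manifold, for every real $f\in C^\infty(M)$ there are a constant $A>0$ and a real $\varphi\in C^\infty(M)$ with
$$(\Omega+\partial\partial_J\varphi)^n=Ae^f\,\Omega^n,\qquad \Omega+\partial\partial_J\varphi>0. \tag{1.1}$$

The $C^0$-estimate was obtained in [AV], and the difficulty lies in the second order estimate. Alesker [A] proved the conjecture on flat hyperkähler manifolds, and Dinew and Sroka [DS] on all hyperkähler manifolds. Gentili and Vezzoni treated invariant data on 8-dimensional nilmanifolds [GV1] and studied the equation on locally conformally hyperkähler manifolds [GV2]. Continuous solutions on locally flat HKT manifolds were found in [GTV].

Our main result requires no flatness, symmetry or special metric.

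**Theorem 1.2:** Let $M$ be a compact HKT $SL(3,\mathbb H)$-manifold with finite fundamental group. Assume that the Obata holonomy of its universal cover preserves a non-zero proper quaternionic subspace. Then Conjecture 1.1 holds on $M$. In particular, $M$ admits a balanced HKT metric.

This falls short of the full conjecture. The remaining case in dimension 12 is described in Subsection 4.2.

### 1.2 Obata holonomy and foliations

Choose a maximal filtration of $TM$ by parallel quaternionic subbundles. Its successive quotients are **the composition factors** of $\nabla$. Ranks are always counted over $\mathbb H$. A factor is **unitary** if it has a parallel hyperhermitian metric, and **conformal** if it has a parallel conformal class of such metrics. Every factor of rank one is conformal.

Theorem 1.2 rests on the following structure theorem.

**Theorem 1.3:** Let $M$ be a compact simply connected HKT $SL(3,\mathbb H)$-manifold with more than one composition factor. Then all its composition factors are unitary.

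A parallel subbundle defines a foliation. The proof combines the Bochner formula of Siu and Sampson ([Si], [Sa]) with integration of a power of $\Omega$ along the leaf closures. Pushing the HKT form forward along fibres was used in [SV] to construct Kähler metrics on bases of Lagrangian fibrations. Here it produces a parallel transverse volume form.

## 2. Preliminaries

Throughout, $M$ is a compact HKT $SL(n,\mathbb H)$-manifold and $n\ge2$. We use the standard fact that a hypercomplex structure and its Obata connection are real analytic.

### 2.1 The quaternionic Dolbeault complex

Write $\Lambda^p=\Lambda^{p,0}_IM$, $\partial_J=J^{-1}\bar\partial J$ and $j\eta=J\bar\eta$. A form is **real** if $j\eta=\eta$.

The **components** of a real 1-form $a$ are $\alpha=a^{1,0}$ and $\alpha'=J^{-1}a^{0,1}=-j\alpha$. Sums of forms $\alpha\wedge\alpha'$ are called **semipositive**. Signs are chosen so that $\Omega$ is positive and $\Theta$ is a positive multiple of $\Omega^n$.

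For $\eta\in\Lambda^{2n}$ we write $\int\eta$ for $\int_M\eta\wedge\bar\Theta$. Since $\Theta$ is closed, this integral vanishes on the images of $\partial$ and $\partial_J$. We use two pointwise facts:

- A product of semipositive forms which has top degree is non-negative.
- If $y\in\Lambda^2$ is **primitive**, that is, $y\wedge\Omega^{n-1}=0$, then $y\wedge jy\wedge\Omega^{n-2}=-c|y|^2\Omega^n$ with $c>0$.

A connection on a complex bundle $B$ extends $\partial$ and $\partial_J$ to $\Lambda^p\otimes B$. The relations
$$\partial^2=\partial_J^2=\partial\partial_J+\partial_J\partial=0$$
hold exactly when its curvature is $SU(2)$-invariant. Such a connection is called **an instanton**. The Obata connection is an instanton, and so are its composition factors.

The identity $\tau\in\Lambda^1\otimes T^{1,0}$ satisfies $\partial\tau=\partial_J\tau=0$, because $\nabla$ is torsion-free. For a section $s$ of $\Lambda^p(T^{1,0})^*$, regarded as a coefficient bundle, let $[s]=s(\tau,\dots,\tau)$ be the corresponding form. Then $s\mapsto[s]$ commutes with $\partial$ and $\partial_J$.

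### 2.2 Hermitian instantons

A **frame** is a pair
$$\delta=p\,\partial+q\,\partial_J,\qquad \delta'=-\bar q\,\partial+\bar p\,\partial_J,\qquad |p|^2+|q|^2=1 .$$
If $(\delta,\delta')$ is a frame, then so is $(\delta',-\delta)$. For a real 1-form $a$, let $a_\delta,a_{\delta'}$ be the same linear combinations of $\alpha,\alpha'$. They satisfy $a_{\delta'}=-ja_\delta$.

On a Hermitian instanton $(B,h)$ put $\{\xi\otimes s,\eta\otimes t\}=h(s,t)\,\xi\wedge j\eta$. Then
$$\delta\{\xi,\eta\}=\{\delta\xi,\eta\}+(-1)^{\deg\xi}\{\xi,\delta'\eta\}. \tag{2.1}$$

The next lemma is a special case of the Hodge theory of [V1].

**Lemma 2.1:** Let $B$ be a Hermitian instanton, and let $y\in\Lambda^2\otimes B$ be $\delta$-exact and $\delta'$-closed. Then $\int\{y,y\}\wedge\Omega^{n-2}=0$, and $y=\delta\delta'u$ for a section $u$ of $B$.

**Proof:** If $y=\delta\xi$, then $\{y,y\}=\delta\{\xi,y\}$ by (2.1). This gives the first assertion.

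Consider the elliptic operator $u\mapsto\delta\delta'u\wedge\Omega^{n-1}/\Omega^n$. By (2.1), it is self-adjoint for the measure $\Omega^n\wedge\bar\Theta$, and its kernel consists of the parallel sections. The section $y\wedge\Omega^{n-1}/\Omega^n$ is orthogonal to this kernel. Hence $y-\delta\delta'u$ is primitive for some $u$. The first assertion applies to this difference and shows that it vanishes. ∎

### 2.3 Riemannian foliations

We use the following results on a Riemannian foliation of codimension $d$ on a compact simply connected manifold.

**(F1)** The foliation is taut ([Gh]). Thus there is a form $\chi$, restricting to a volume form on each leaf, such that $\int d\beta\wedge\chi=0$ for every basic $(d-1)$-form $\beta$.

**(F2)** Lift the foliation to the bundle of transverse orthonormal frames, or to a parallel reduction of it. The closures of the lifted leaves are the fibres of a smooth fibration ([Mo]).

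**(F3)** The leaf closures are the orbits of a finite-dimensional algebra of global transverse Killing fields ([Mo]). If this algebra is zero, then all leaves and all lifted leaves are compact.

## 3. Composition factors of the Obata connection

A hyperhermitian metric $k$ on a factor gives a decomposition $\nabla=D+\theta$. Here $D$ preserves $k$, and $\theta$ is a real 1-form with values in Hermitian quaternionic endomorphisms. The curvature of $\nabla$ splits into a skew-Hermitian part $F_D+\theta\wedge\theta$ and a Hermitian part $D\theta$. Both are $SU(2)$-invariant.

### 3.1 Conformal factors

**Proposition 3.1:** If all composition factors are conformal, then all are unitary.

The gauge argument below follows [GM], and the use of a generic parameter follows [GL].

**Proof:** *Step 1: choice of metrics.* Let $V_i$ be the factors, of ranks $r_i$. For a metric in the parallel conformal class of $V_i$ we have $\theta=a_i\cdot\mathrm{Id}$, with $a_i$ a real 1-form. Since $da_i$ is $SU(2)$-invariant,
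$$\partial\alpha_i=\partial_J\alpha_i'=\partial\alpha_i'+\partial_J\alpha_i=0 .$$
By Lemma 2.1, the real form $\partial\alpha_i'$ equals $\partial\partial_Ju$ for a real function $u$. After rescaling the metric, both $\alpha_i$ and $\alpha'_i$ are killed by $\partial$ and $\partial_J$.

This linear system has injective symbol, so $a_i$ is real analytic. The form $\sum r_ia_i$ is exact, because $\Theta$ is parallel. Its primitive is $\partial\partial_J$-closed, hence constant. Therefore
$$\sum r_ia_i=0. \tag{3.1}$$

*Step 2: choice of frame.* Put $F=\bigoplus V_i^{1,0}$ and $a=\operatorname{diag}(a_i)$. Let $\delta_\nabla,\delta'_\nabla$ be the operators of the graded Obata connection on $F$.

The elliptic complexes $\partial_\nabla+t\,\partial_{J,\nabla}$ depend holomorphically on $t\in\mathbb C$. Where $\dim H^1$ is minimal, every 1-cocycle extends to a smooth family of cocycles. Differentiating in $t$, we find a frame with the following property:

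$(*)$ If $\psi\in\Lambda^1\otimes F$ and $\delta_\nabla\psi=0$, then $\delta'_\nabla\psi$ is $\delta_\nabla$-exact.

Let $b$ be the real diagonal 1-form with $b_\delta=-\sqrt{-1}\,a_\delta$. Then $D+\sqrt{-1}\,b$ is a Hermitian instanton on $F$. For the rest of the proof, $\delta$ and $\delta'$ denote its operators. They satisfy
$$\delta=\delta_\nabla,\qquad \delta'=\delta'_\nabla-2a_{\delta'} .$$
By (3.1), $\Theta$ is also parallel for this connection.

*Step 3: there is $\psi\in\Lambda^1\otimes F$ with $\delta\psi=\delta'\psi=0$ and $\int\psi^{2n}\neq0$.* Here $\psi^{2n}$ is the product of the components of $\psi$, normalized by $\Theta$.

Choose a smooth splitting $T^{1,0}\cong F$. The Obata operator becomes $\delta+e$, with $e$ strictly upper triangular. The strictly upper triangular form
$$\hat e=\begin{pmatrix}e&\tau\\0&0\end{pmatrix}\in\Lambda^1\otimes\operatorname{End}(F\oplus\mathbb C)$$
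satisfies $\delta\hat e+\hat e\wedge\hat e=0$.

Grade block matrices by their distance from the diagonal. Suppose that $\delta'\hat e$ vanishes in degrees below $l$. Then $\delta\delta'\hat e=\delta'(\hat e\wedge\hat e)$ vanishes in degree $l$. Lemma 2.1 gives $\delta'\hat e_l=\delta'\delta u$, with $u$ of degree $l$. The gauge transformation $1+u$ makes $\delta'\hat e$ vanish in degrees up to $l$. After finitely many steps, $\delta'\hat e=0$.

The new last column has the form $\psi=g\big(\tau-(\delta+e)s\big)$, with $g$ unipotent and $s$ a section. Hence $\int\psi^{2n}=\int\tau^{2n}\ne0$.

The form $\delta\psi$ is $\delta'$-closed, so it equals $\delta\delta'w$ for some $w$. Replace $\psi$ by $\psi-\delta'w$. This changes $\psi^{2n}$ by a $\delta'$-exact form, which proves the claim.

*Step 4.* By $(*)$, the form $y=a_{\delta'}\wedge\psi=\frac12\delta'_\nabla\psi$ is $\delta$-exact. It is also $\delta'$-closed. Lemma 2.1 gives $\int\{y,y\}\wedge\Omega^{n-2}=0$.

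In unitary frames of the $V_i^{1,0}$, the integrand is
$$-\sum_{i,l}(\alpha_i\wedge\alpha_i')\wedge(\psi_{il}\wedge\psi_{il}')\wedge\Omega^{n-2},\qquad \psi'_{il}=-j\psi_{il}.$$
Therefore $\psi_{il}\in\langle\alpha_i,\alpha_i'\rangle$ wherever $a_i\ne0$.

Suppose that exactly $m>0$ of the forms $a_i$ are non-zero at a point. By (3.1), their components span a space of dimension at most $2m-2$. This space contains at least $2m$ components of $\psi$, so $\psi^{2n}=0$ at that point.

If some $a_i$ is not identically zero, then such points are dense by analyticity. This contradicts Step 3. ∎

### 3.2 Harmonic metrics on factors of rank at most two

For a factor $V$ of rank two, choose locally an orthonormal basis $\gamma_1,\dots,\gamma_5$ of the traceless Hermitian endomorphisms. These anticommute and have square one. Put $\gamma_0=\mathrm{Id}$ and write
$$\theta=\sum_{p=0}^5\theta_p\gamma_p,\qquad \nu_0=\alpha_0\wedge\alpha_0',\qquad \nu=\sum_{p\ge1}\alpha_p\wedge\alpha_p' ,$$
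where $\alpha_p,\alpha_p'$ are the components of $\theta_p$. In rank one only $\theta_0$ occurs. Let $\kappa\in\Lambda^2(V^{1,0})^*$ be the skew form of $k$, and put $\kappa_S=\kappa(S\cdot,\cdot)$.

**Lemma 3.2:** A composition factor of rank at most two has a real analytic metric for which both components $\alpha,\alpha'$ of $\theta$ are killed by the operators $\partial,\partial_J$ of $D$. In rank two, the Obata operators then satisfy
$$\partial\partial_J\kappa=4(\nu_0+\nu)\otimes\kappa+4\sum_{p\ge1}(\alpha_0\wedge\alpha_p'+\alpha_p\wedge\alpha_0')\otimes\kappa_{\gamma_p}. \tag{3.2}$$

**Proof:** Rank one was treated in Step 1 above, so assume that the rank is two.

A complex bundle with a semisimple, not necessarily flat, connection on a compact Riemannian manifold has a metric with $D^*\theta=0$ ([WZ]). As in the flat case, two such metrics differ by a parallel endomorphism. We rescale the metric of $M$ conformally so that its Dirichlet energy is $\int_M|\theta|^2\,\Omega^n\wedge\bar\Theta$.

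If $V^{1,0}$ is irreducible over $\mathbb C$, uniqueness makes the harmonic metric invariant under the quaternionic structure. Otherwise $V^{1,0}=U\oplus J\bar U$ with $U$ irreducible, and we transport a harmonic metric from $U$ to the second summand. In both cases we obtain a hyperhermitian harmonic metric.

The $SU(2)$-invariance of the curvature gives, for the operators of $D$,
$$\partial\alpha=\partial_J\alpha'=0,\qquad H:=\partial\alpha'=-\partial_J\alpha,\qquad \partial^2=-[\alpha\wedge\alpha,\cdot\,].$$
The coefficients of $H=\sum H_p\gamma_p$ are real. For a Hermitian section $u$,
$$2\int\operatorname{tr}(uH)\wedge\Omega^{n-1}=-\int\operatorname{tr}(\partial u\wedge\alpha'+\alpha\wedge\partial_Ju)\wedge\Omega^{n-1}.$$
The right side is a constant multiple of the $L^2$-product of $Du$ and $\theta$, so it vanishes. Hence $H$ is primitive.

Next,
$$\partial\operatorname{tr}(\alpha'\wedge H)=\operatorname{tr}(H\wedge H)-2\operatorname{tr}(\alpha\wedge\alpha\wedge\alpha'\wedge\alpha').$$
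The Clifford relations give $\operatorname{tr}(H\wedge H)=4\sum H_p^2$ and $\operatorname{tr}(\alpha\wedge\alpha\wedge\alpha'\wedge\alpha')=8\nu^2$. Therefore
$$\int\sum_pH_p^2\wedge\Omega^{n-2}=4\int\nu^2\wedge\Omega^{n-2}.$$
The left side is non-positive and the right side is non-negative, so $H=0$.

The trace of this equation with respect to any local analytic hyperhermitian metric is an analytic elliptic system for $k$. Hence $k$ is analytic.

Finally, $\nabla\kappa_S=\kappa_{DS-\theta S-S\theta}$. Applying this twice and using $H=0$ gives
$$\partial\partial_J\kappa=2\sum_{p,q}\alpha_p\wedge\alpha_q'\otimes\kappa_{\gamma_p\gamma_q+\gamma_q\gamma_p},$$
which is (3.2). ∎

### 3.3 Quotients of the tangent bundle

The next result holds in every dimension.

**Proposition 3.3:** Let $M$ be simply connected, and let $V\subset TM$ be a non-zero parallel quaternionic subbundle. Suppose that $Q=TM/V$ is irreducible of rank $c\le2$. Then $Q$ is unitary, and all leaves of $V$ are compact.

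**Proof:** Give $Q$ the metric $k$ of Lemma 3.2. Put $m=n-c$ and $\sigma=[\kappa^c]$. Since $\nabla\kappa^c=-2c\,\theta_0\otimes\kappa^c$, we have $\partial\partial_J\sigma=4c^2\nu_0\wedge\sigma$. Integrating against $\Omega^{m-1}$ gives $\nu_0\wedge\sigma=0$. Thus $\theta_0$ vanishes on $V$.

*We claim that $\theta_0\equiv0$.* Suppose not. Then $\theta_0\neq0$ on a dense set.

If $c=2$, integrate $\partial\partial_J[\kappa]$ against the closed form $\nu_0\wedge\Omega^{n-3}$. Formula (3.2) gives $\nu\wedge\nu_0\wedge[\kappa]=0$. Where $\theta_0\ne0$, the form $\nu_0\wedge[\kappa]$ is a positive multiple of $\sigma$. Hence $\nu\wedge\sigma=0$.

So, for either value of $c$, the whole of $\theta$ vanishes on $V$. Along $V$, the connection on $Q$ is the Bott connection. Therefore $k$ is a basic metric, and the foliation is Riemannian. The quaternionic structure on $Q$ is basic as well.

Take $\chi$ as in (F1). By (F2), we can push the two volume forms $\sigma\wedge\Omega^m\wedge\bar\Theta$ and $\sigma\wedge\bar\sigma\wedge\chi$ forward along the lifted leaf closures. The ratio of the results is a smooth positive basic function $w$. It satisfies
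$$\int_Mu\,\sigma\wedge\Omega^m\wedge\bar\Theta=\int_Mu\,w\,\sigma\wedge\bar\sigma\wedge\chi$$
for all basic functions $u$.

Let $\beta$ be a basic $(2c-1,0)$-form. Then $\partial\beta=u\sigma$ with $u$ basic, and the left side vanishes because $\partial\Omega=0$. Applying (F1) to $\beta\wedge w\bar\sigma$, we obtain
$$\int_M\beta\wedge\partial(w\bar\sigma)\wedge\chi=0 .$$
Choose $\beta$ to be the conjugate transverse Hodge dual of $\partial(w\bar\sigma)$. This shows that $w\sigma$ is holomorphic.

Consequently, the real form $d\log w-2c\,\theta_0$ has zero $(0,1)$-part, and so it vanishes. Then $\partial\partial_J\log w=0$ by Lemma 3.2. Hence $w$ is constant and $\theta_0=0$, a contradiction.

*Unitarity.* For $c=1$ it is now proved. For $c=2$, formula (3.2) reduces to $\partial\partial_J[\kappa]=4\nu\wedge[\kappa]$. Integration against $\Omega^{n-2}$ gives $\nu\wedge[\kappa]=0$. As $[\kappa]$ has quaternionic rank two, $\nu=0$. Thus $\theta=0$.

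*Compactness.* The foliation is now transversally hyperkähler, hence transversally Ricci-flat. For a transverse Killing field $Y$, Bochner's formula on the local leaf spaces shows that $|Y|^2$ is subharmonic. By the maximum principle it is constant, and so $Y$ is parallel.

The dual 1-form of $Y$ is then closed. It is exact, since $M$ is simply connected, and therefore has a zero. Hence $Y=0$, and (F3) applies. ∎

### 3.4 Dimension twelve

**Proof of Theorem 1.3:** Let $Q=TM/V$ be the top composition factor. It has rank at most two, so it is unitary by Proposition 3.3. Since $\Theta$ is parallel, $V$ has a parallel complex volume form for each of $I,J,K$.

If $V$ has rank one, it is therefore unitary. If $V$ is reducible of rank two, then all factors have rank one, and Proposition 3.1 applies.

It remains to consider an irreducible $V$ of rank two. Give it the metric of Lemma 3.2. The form $\theta_0$ is exact, so it vanishes, as in (3.1). Assume that $\theta\not\equiv0$. Then $\theta\ne0$ on a dense set.

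*Step 1: $\theta$ is parallel along the leaves.* Let $\kappa_Q$ be the parallel form of $Q$. Then $\kappa_Q\wedge\kappa$ is a well-defined section of $\Lambda^4(T^{1,0})^*$. By (3.2),
$$0=\int\partial\partial_J[\kappa_Q\wedge\kappa]=4\int\nu\wedge[\kappa_Q\wedge\kappa].$$
It follows that $\nu\wedge\kappa=0$ on $V$. Since $V$ has rank two, $\theta$ vanishes on $V$. In particular, the leaves are hyperkähler.

We may now regard $\alpha$ as a section of $(Q^{1,0})^*\otimes\operatorname{End}V^{1,0}$. The components of $\partial\alpha=0$ and $\partial_J\alpha=0$ with one index along $V$ say that this section is parallel along the leaves. So, for each local basic vector field $X$, the endomorphism $\theta(X)$ is parallel along the leaves.

*Step 2: the leaves are flat.* Otherwise there is an open set on which both $\theta$ and the curvature of the leaves are non-zero. There, a non-zero $\theta(X)$ splits each leaf locally into two hyperkähler 4-manifolds.

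One of these is not flat. So some curvature endomorphism is invertible on one summand and zero on the other. Every $\theta(X')$ commutes with it, and therefore preserves the splitting. Thus locally $\theta=b\otimes\gamma$, where $b$ is a nowhere zero real 1-form and $\gamma^2=1$.

Let $\beta,\beta'$ be the components of $b$. Take the parts of $\partial\alpha=\partial\alpha'=0$ orthogonal to $\gamma$. They read
$$\beta\wedge\partial\gamma=\beta'\wedge\partial\gamma=0 .$$
Hence $\partial\gamma=0$, and $D\gamma=0$ because $\gamma$ is real.

The eigenbundles of $\gamma$ are therefore $\nabla$-parallel on an open set. The connection is analytic and $M$ is simply connected, so its local and global holonomy groups agree. This contradicts the irreducibility of $V$.

*Step 3: holomorphic vector fields spanning $V$.* Let $P\to M$ be the $Sp(1)$-frame bundle of $Q$. It is simply connected. By (F2) and Proposition 3.3, the lifted leaves are the fibres $Z$ of a fibration $P\to W$.

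The base $W$ is simply connected, and $\pi_1(Z)$ is a quotient of $\pi_2(W)$, hence abelian. So the compact flat manifold $Z$ is a torus, and the local system $H_1(Z,\mathbb Z)$ is trivial.

A basis of this lattice gives fibrewise parallel vector fields on $P$. They are invariant under the connected group $Sp(1)$. They therefore descend to a frame $Y_1,\dots,Y_8$ of $V$.

On the dense open set of leaves without holonomy, the foliation is a holomorphic family of complex tori for each of $I,J,K$. The period lattice of such a family consists of holomorphic vector fields. By continuity, each $Y_i$ is holomorphic on $M$ for all three complex structures.

*Step 4.* Let $\Theta_V$ be the parallel $(4,0)$-form of $(V,I)$. Its values on the $Y_i$ are holomorphic functions on $(M,I)$, hence constants. The form $\Theta_V$ determines $I|_V$, so $I$ has constant coefficients in the frame $Y_i$. Consequently, each $IY_i$ is also $J$-holomorphic.

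A vector field $Y$ is $J$-holomorphic exactly when $\nabla Y$ commutes with $J$. Thus both $\nabla Y_i$ and $I\nabla Y_i$ commute with $J$. Since $IJ=-JI$, this forces $\nabla Y_i=0$, which again contradicts irreducibility.

We conclude that $\theta=0$. ∎

## 4. The Monge–Ampère equation

### 4.1 The second order estimate

For a tangent vector $x$ and a tensor $T$, put $\Delta_xT=\sum_q\nabla^2_{qx,qx}T$. Here and below $q$ runs over $1,I,J,K$. For a hyperhermitian metric $G$, let $\mathcal L=G^{ab}\nabla_a\nabla_b$.

We also apply $\nabla$ and $\mathcal L$ to functions on $TM$, by differentiating along geodesics with the vector argument kept parallel.

**Lemma 4.1:** Let $G$ be an HKT metric, and let $F=\log\det G$, computed with the parallel volume form. Then $\rho(v)=G(v,v)^{1/2}$ satisfies, for $v\neq0$,
$$\mathcal L\rho\ \ge\ \frac{\Delta_vF}{8\rho}.$$

This is a version of the computations in [A] and [DS] which does not use a parallel metric.

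**Proof:** We need two identities:
$$(\Delta_xG)(y,y)=(\Delta_yG)(x,x), \tag{4.1}$$
$$(\nabla_yG)(v,v)=\sum_q(\nabla_{qv}G)(qv,y). \tag{4.2}$$

Let $\omega$ be the $(2,0)$-form of $G$. For $(1,0)$-vectors $a,b,c,d$ put
$$N(a,b,c,d)=(\nabla^2_{a,Jb}\omega-\nabla^2_{b,Ja}\omega)(c,d).$$
The cyclic sum of the first term over $b,c,d$ vanishes, because $\partial_J\omega=0$. In the second term we exchange the two derivatives and use $\partial\omega=0$. The curvature terms cancel, since $R(b,Ja)c$ is symmetric in $b,c$ by the Bianchi identity.

So $N$ has the symmetries of a Riemann tensor, and $N(a,b,c,d)=N(c,d,a,b)$. Take $a=x^{1,0}$, $b=J\bar a$, $c=y^{1,0}$ and $d=J\bar c$. As $R(x,Ix)+R(Jx,IJx)=0$, this gives (4.1).

The HKT condition is a pointwise linear condition on $\nabla G$, the same as on flat $\mathbb H^n$. It is therefore enough to check (4.2) there, for $G(x,y)=\sum_q\nabla^2u(qx,qy)$. This follows from the symmetry of the third derivatives of $u$.

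Put $S_q=\nabla_{qv}G$ and $w=\rho^2$. Apply $\Delta_v$ to $\log\det G=F$ and use (4.1):
$$4\mathcal Lw=\sum_q|S_q|_G^2+\Delta_vF. \tag{4.3}$$

Normalize $w=1$, and let $y$ run over an orthonormal basis of $(\mathbb Hv)^\perp$. Each $S_q$ is invariant under $I,J,K$, so
$$|S_q|^2\ge4S_q(v,v)^2+8\sum_yS_q(qv,y)^2 .$$
By (4.2) and the Cauchy–Schwarz inequality,
$$|\nabla w|_G^2\le\sum_qS_q(v,v)^2+4\sum_{q,y}S_q(qv,y)^2\le\frac12\sum_q|S_q|^2 .$$
Substitute this and (4.3) into $\mathcal L\rho=\frac12\mathcal Lw-\frac14|\nabla w|^2$. The general case follows by homogeneity. ∎

**Proposition 4.2:** If all composition factors are unitary, then Conjecture 1.1 holds on $M$.

**Proof:** Let $g$ be the given HKT metric. After multiplying $\varphi$ by a universal constant, the new metric is
$$G=g+\sum_q\nabla^2\varphi(q\cdot,q\cdot).$$
In particular, $\mathcal L\varphi=n-\frac14\operatorname{tr}_Gg$.

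We use the continuity method of [AV], with $f$ replaced by $tf$. Along the path, $F=\log\det G$ is uniformly bounded in $C^2$. The $C^0$-estimate of [AV] gives a uniform bound
$$1\le s:=1+\varphi-\inf\varphi\le S .$$

Split the filtration smoothly, as $TM=\bigoplus V_i$. Then $\nabla$ is the sum of a metric connection and a strictly upper triangular term. Multiply the norm on $V_i$ by $\lambda^i$. As $\lambda\to\infty$, the triangular term and its first derivative tend to zero in operator norm.

For any $\varepsilon>0$, we therefore obtain a norm $r$ on $TM$ with
$$|\nabla\log r|_g^2\le\varepsilon,\qquad |\nabla^2\log r|_g\le\varepsilon .$$
Fix such a norm for $\varepsilon=1/(48S)$.

Consider the function
$$\Psi=\log\rho-\log r-\tfrac12\log s$$
on the non-zero tangent vectors. It is homogeneous of degree zero, so it attains its maximum at some vector $v$. A test function with a similar logarithmic term appears in [GV2].

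At $v$ we have $\nabla\log\rho=\nabla\log r+\nabla\varphi/(2s)$, and hence
$$|\nabla\log\rho|_G^2\le2\varepsilon\operatorname{tr}_Gg+\frac{|\nabla\varphi|_G^2}{2s^2}.$$
On the other hand,
$$\mathcal L\big(-\tfrac12\log s\big)=\frac{\operatorname{tr}_Gg-4n}{8s}+\frac{|\nabla\varphi|_G^2}{2s^2}.$$
The terms containing $\nabla\varphi$ cancel in $\mathcal L\Psi$, and Lemma 4.1 gives
$$0\ge\mathcal L\Psi\ge\frac{\Delta_vF}{8\rho^2}+\Big(\frac1{8S}-3\varepsilon\Big)\operatorname{tr}_Gg-\frac n2 .$$

If $\rho(v)\le r(v)$, then $\max\Psi\le0$. Otherwise $|\Delta_vF|\le C\rho(v)^2$, and the inequality bounds $\operatorname{tr}_Gg$ at this point. Since $\det G$ is bounded, so is $G$ at this point. In both cases $\max\Psi$ is uniformly bounded.

It follows that $C^{-1}g\le G\le Cg$ on $M$. The Evans–Krylov estimate in the form of [TWWY] gives a $C^{2,\alpha}$-bound. The reduction of the problem to the Laplacian bound is also recalled in [GV2]. Schauder estimates complete the continuity method. ∎

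**Proof of Theorem 1.2:** The universal cover of $M$ is compact. By Theorem 1.3 and Proposition 4.2, equation (1.1) is solvable on it.

By the maximum principle, the solution with $\sup\varphi=0$ is unique. It is therefore invariant under deck transformations and descends to $M$.

Taking $e^f=\Theta/\Omega^n$ gives an HKT form whose top power is parallel. Such a metric is balanced, by [V3]. ∎

### 4.2 Examples and the remaining case

**Example 4.3:** Swann [Sw] constructed compact simply connected HKT manifolds with trivial canonical bundle which are not hyperkähler. They are torus bundles with instanton connections over hyperkähler manifolds. The vertical bundle is Obata-parallel, so Theorem 1.2 applies to the 12-dimensional ones, such as $T^8$-bundles over a K3 surface. No invariance is required of $\Omega$ or $f$.

**Remark 4.4:** Suppose that Conjecture 1.1 fails on a 12-manifold with finite fundamental group. By Theorem 1.2 and Proposition 4.2, its restricted Obata holonomy is irreducible over $\mathbb H$ and preserves no metric. If the holonomy is also irreducible over $\mathbb R$, the classification in [MS] leaves only $SL(3,\mathbb H)$ and $Sp(2,1)$.

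We do not exclude these cases. The sign in the proof of Lemma 3.2 comes from the Clifford relations, which are not available in rank three.
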